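\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{float}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\codim}{codim}
\newcommand{\gadrank}{\rank_{\mathrm{GAD}}}
\newcommand{\cactusrank}{\rank_{\mathrm{cactus}}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
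\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[GADs beyond the Catalecticant bound]{Generalized Additive Decompositions beyond the Catalecticant Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Generalized Additive Decomposition (GAD) $f=\sum_i\omega_i\ell_i^{d-k_i}$ of a form in $n+1$ variables is known to be minimal, unique and computable by linear algebra when its apolar scheme has regularity below $d/2$. This confines the rank to the size of a Catalecticant matrix.

We prove that, for $n\ge3$ and general weights $\omega_i$, all three properties persist almost until the osculating spaces at the supports become linearly dependent. It suffices that the fat points of multiplicities $k_i+\kappa$ at the $\ell_i$ have regularity at most $(1-\eps)d$, where $\kappa$ depends only on $n$ and $\eps$. The supports are arbitrary, and minimality and uniqueness hold among all apolar schemes. For general supports and large orders $k_i$, this covers ranks up to $1-\eps$ times the Bernardi--Ranestad bound, which no form exceeds.

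The decomposition is recovered in polynomial time by an eigen computation, in which the Hankel matrix is replaced by a matrix indexed by differential operators of bounded order.
\end{abstract}

\maketitle

\section{Introduction}

A decomposition of a tensor reveals something about that tensor when it is the shortest one, when it is the only shortest one, and when it can be computed. For symmetric tensors, that is, for forms $f\in\cS_d=\kk[x_0,\dots,x_n]_d$, the classical way to obtain all three guarantees is to read the decomposition from a Catalecticant matrix.

This paper concerns \emph{Generalized Additive Decompositions} (GADs) \cite{IK},
\begin{equation}\label{eq:gad}
f=\sum_{i=1}^s\omega_i\,\ell_i^{d-k_i},\qquad \omega_i\in\cS_{k_i},
\end{equation}
where the \emph{supports} $\ell_i$ are pairwise non-proportional linear forms and $\ell_i$ does not divide the \emph{weight} $\omega_i$. We call $k_i$ the \emph{order} of the $i$-th term. Waring decompositions are those with all orders zero. A GAD defines a finite scheme apolar to $f$, whose length is the \emph{size} of the GAD \cite{BMT,BOT}. The least size of a GAD of $f$ is $\gadrank(f)$, and the least length of any apolar scheme is $\cactusrank(f)$. Set
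\[
h(j):=\binom{n+j}{n},\qquad N(k):=h\big(\lfloor \tfrac k2\rfloor\big)+h\big(\lfloor\tfrac{k-1}2\rfloor\big).
\]
A general term of order $k$ has size $N(k)$. By Bernardi and Ranestad \cite{BR}, every $f\in\cS_d$ satisfies
\begin{equation}\label{eq:BR}
\cactusrank(f)\le\gadrank(f)\le N(d).
\end{equation}
A Catalecticant matrix has rank at most $h(\lfloor d/2\rfloor)$, which for fixed $n$ and large $d$ is about $N(d)/2$. Half of the range allowed by \eqref{eq:BR} is therefore out of its reach.

\smallskip
\paragraph{\emph{State of the art.}}
Barrilli, Mourrain and Taufer \cite{BMT} prove that a GAD whose scheme has regularity at most $\lfloor\frac{d-1}2\rfloor$ is the unique minimal GAD, defines the unique minimal apolar scheme, and can be found by an eigen computation. Earlier results of this kind are in \cite{BB,IK}. Their hypothesis forces the size to be at most $N(d)/2$, and they leave open how to proceed efficiently at higher regularity.

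Moment extension methods \cite{BJR,BT,BCMT} apply at any regularity, but they solve polynomial systems in the missing moments. Local GADs are treated by a determinantal method in \cite{RT}. Young and Koszul flattenings \cite{LO,OO} improve on the Catalecticant in odd degree, and they also bound the cactus rank \cite{Buc}. To our knowledge, for fixed $n$ their gain is of lower order in $d$. General Waring decompositions of subgeneric rank are unique, with few exceptions \cite{COV}. That theorem compares them only with other Waring decompositions, and provides no algorithm. We know of no earlier result that gives uniqueness among all apolar schemes, or recovery in polynomial time, at a constant factor beyond the Catalecticant bound for every fixed $n\geq 3$ and $d\to\infty$.

\smallskip
\paragraph{\emph{Novel contributions.}}
There is an obvious obstruction to uniqueness. If the osculating spaces $\cS_{k_i}\ell_i^{d-k_i}$ are linearly dependent, then $f$ does not determine the weights even when the supports are known. This happens exactly when the union of the fat points of multiplicities $k_i+1$ at the $[\ell_i]$ has regularity greater than $d$. We prove that, up to an arbitrarily small margin in the degree and a bounded thickening of the points, there is no other obstruction (see Theorems \ref{thm:unique} and \ref{thm:algo}).

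\smallskip
\noindent\textbf{Theorem.} {\it Let $n\ge3$ and $0<\eps<1$. There is an integer $\kappa=\kappa(n,\eps)$ with the following property. Suppose that the union of the fat points of multiplicities $k_i+\kappa$ at $[\ell_1],\dots,[\ell_s]$ has regularity at most $(1-\eps)d$. Then, for general weights $\omega_i$, the form \eqref{eq:gad} satisfies
\[
\gadrank(f)=\cactusrank(f)=\sum_{i=1}^sN(k_i).
\]
The given GAD is the only minimal one, and its scheme is the only minimal apolar scheme. Moreover, it can be computed from $f$ by linear algebra and an eigen computation on matrices of size $O_{n,\eps}(d^n)$.}

\smallskip
For general supports, orders that are large but bounded, and $d\to\infty$, the conclusion holds as soon as
\[
\sum_iN(k_i)\le(1-\eps)N(d)
\]
(Corollary \ref{cor:general}). By \eqref{eq:BR} this is, up to $\eps$, the entire range in which a GAD can be minimal. The recovery statement holds for $n=1,2$ as well.

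Minimality is not proved by a flattening. A competing scheme must deform when the weights vary, and its deformations lie in a finite module $T'$ that reproduces every variation of the weights up to degree $d$. We bound $\dim T'$ from above, layer by layer. We bound it from below by showing that a module which reproduces fat points in this way, without containing them, must pay a fixed factor in dimension. The two bounds are incompatible. The upper bound uses the ranks that underlie Iarrobino's symmetric decomposition \cite{Iar} and the tangent spaces to rank loci, as in \cite{IK}. It also uses a reduction to strongly stable subspaces, as in \cite{BC}.

The algorithm follows the eigenvalue method of \cite{BMT,Mou}, applied to a larger matrix. The idea of passing a ``half the degree'' barrier with differential operators of bounded order comes from the list decoding of multiplicity codes \cite{BHKS,GW,Kop}, where the points belong to a known finite set. Annihilating differential operators were used for moment inversion in \cite{Bat}. Our matrix is also closely related to shifted partial derivatives \cite{Kay}, variants of which are used for reconstruction in \cite{GKS}.

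\medskip
\paragraph{\emph{Paper structure.}}
Section \ref{sec:prelim} fixes the notation and the interpolation facts we need. Section \ref{sec:local} studies functionals supported at one point, and Section \ref{sec:modules} proves two global inequalities. They are combined in Section \ref{sec:unique} to prove minimality and uniqueness. Section \ref{sec:algo}, which depends only on Section \ref{sec:prelim}, contains the algorithm.

\section{Preliminaries}\label{sec:prelim}

The field $\kk$ is algebraically closed of characteristic $0$. A property holds for \emph{general} data if it holds on a dense Zariski open set. We write $R=\kk[\xx]=\kk[x_1,\dots,x_n]$, with homogeneous parts $R_j$. Thus $\dim R_{\le j}=h(j)$, with $h(-1)=0$, and
\begin{equation}\label{eq:N}
N(k)=\sum_{t=0}^k\dim R_{\lfloor t/2\rfloor},\qquad \beta(k):=2^{n-1}N(k)-h(k)=O(k^{n-1}).
\end{equation}
We will use the bounds $(j+1)^n\le n!\,h(j)\le(j+n)^n$ without comment.

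\subsection{Duality and GADs}\label{sec:duality}
We recall the dictionary of \cite{BMT,Mou}. The dual $R^*$ is an $R$-module through $(g\star\varphi)(p)=\varphi(gp)$, and $\rank\varphi:=\dim R\star\varphi=\dim R/\Ann\varphi$. For $\theta\in\kk[\zz]$ and $\xi\in\kk^n$, the symbol $\theta\ev_\xi$ denotes the functional $p\mapsto(\theta(\partial)p)(\xi)$. We call $\theta$ its \emph{weight}.

The functionals of finite rank are the finite sums $\sum\theta_i\ev_{\xi_i}$ with distinct $\xi_i$. The summands are the \emph{components}, their ranks add up, and $\rank\theta\ev_\xi>\deg\theta$. A finite-dimensional submodule of $R^*$ is the direct sum of its components at the various points.

Choose coordinates and rescale so that $\ell_i=x_0+(\xi_i,\xx)$. Apolarity identifies $f\in\cS_d$ with a functional $\check f$ on $R_{\le d}$. Write $\omega_i=\sum_j\omega_{i,j}\ell_i^{k_i-j}$ with $\omega_{i,j}\in R_j$, and put $\theta_i=\sum_j\frac{(d-j)!}{d!}\omega_{i,j}(\zz)$. The map $\omega_i\mapsto\theta_i$ is a linear isomorphism $\cS_{k_i}\to\kk[\zz]_{\le k_i}$, and $\deg\theta_i=k_i$ if and only if $\ell_i\nmid\omega_i$. So the functional
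\[
\varphi=\sum_i\varphi_i,\qquad\varphi_i=\theta_i\ev_{\xi_i},
\]
determines the GAD. It extends $\check f$, its rank is the size of the GAD, and $\Ann\varphi$ defines the associated scheme \cite[Sections 2--5]{BMT}.

A finite scheme in the affine chart, with ideal $I\subset R$, is \emph{apolar} to $f$ when $\check f$ vanishes on $I\cap R_{\le d}$. Equivalently, $\check f$ extends to an element of $I^\perp\subset R^*$.

We will use the following standard fact twice.

\begin{lemma}\label{lem:kernel}
Let $y\mapsto B_y$ be a morphism from a reduced variety to a space of bilinear forms on finite-dimensional spaces, with maximal rank at $y_0$. Let $\dot B$ be its derivative along a tangent vector at $y_0$. Then $\dot B(p,q)=0$ for all $p$ in the left kernel and $q$ in the right kernel of $B_{y_0}$.
\end{lemma}
\begin{proof}
Choose bases in which $B_{y_0}=\left(\begin{smallmatrix}\mathrm{Id}&0\\0&0\end{smallmatrix}\right)$. The minors that border the identity block by one row and one column vanish identically. Their derivatives are the entries of the lower right block of $\dot B$.
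\end{proof}

\subsection{Fat points}
Fix distinct points $\xi_1,\dots,\xi_s\in\kk^n$, with $s\ge1$ and maximal ideals $\mm_i$. For $\nu\in\NN^s$, let $\pp(\nu)=\bigcap_i\mm_i^{\nu_i}$, and let $\reg(\nu)$ be the least $j$ such that $R_{\le j}\to R/\pp(\nu)$ is onto. This is the regularity of the projective scheme of fat points in the sense of \cite{BMT}. It is independent of the chart and non-decreasing in $\nu$. The ideal $\pp(\nu)$ and its homogenization are generated in degrees at most $\reg(\nu)+1$. By duality,
\begin{equation}\label{eq:inj}
\text{an element of $\pp(\nu)^\perp$ that vanishes on $R_{\le\reg(\nu)}$ is zero.}
\end{equation}
An integer in place of a vector stands for the constant vector.

\begin{lemma}\label{lem:scale}
If $c>0$ is rational and $\nu_i'+n\le c\,\nu_i$ for all $i$, then $\reg(\nu')\le c\,(\reg(\nu)+1)$.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the ideal sheaf of $\pp(\nu)$ on $\PP^n$, and let $a=\reg(\nu)+1$. Then $\mathcal I(a)$ is globally generated. Nadel vanishing \cite[Corollary 9.4.15]{Laz} says that the multiplier ideal $\mathcal I'$ of $\mathcal I^c$ satisfies $H^1(\mathcal I'(j))=0$ whenever $j+n+1>ca$, and in particular for $j=\lfloor ca\rfloor$. This multiplier ideal is the ideal of the fat points of multiplicities $\lfloor c\nu_i\rfloor-n+1\ge\nu_i'$ \cite[Section 9.2]{Laz}.
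\end{proof}

From now on we fix $0<\eps<1$ and orders $k=(k_1,\dots,k_s)$, and we set
\[
w:=\lceil4n/\eps\rceil,\qquad e:=\lfloor\eps d/2\rfloor,\qquad\mu_i:=\lceil(k_i+1)/w\rceil,\qquad T:=\pp(k+1)^\perp .
\]
Thus $T=\bigoplus_i\kk[\zz]_{\le k_i}\ev_{\xi_i}$ is the space of all choices of weights. Our hypothesis reads
\begin{equation}\tag{H}\label{eq:H}
\reg(k+\kappa)\le(1-\eps)d .
\end{equation}

\begin{lemma}\label{lem:H}
Let $L\ge1$ be an integer and $\kappa\ge wL(L+n+1)$. Then \eqref{eq:H} implies:
\begin{enumerate}
\item $d\ge\kappa$ and $\reg(k+\kappa)<d-e$;
\item $\reg(\mu+L)\le\eps d/4\le e-1$;
\item $\reg((w+n)\mu)\le d$;
\item $L\,(\reg(L)+1)\le e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $a=\reg(k+\kappa)+1$. Then $\kappa\le a\le d$, and (i) follows from $e<\eps d$. Since $\eps d\ge\eps\kappa\ge8$, we have $e\ge\eps d/4+1$ and $a\le(1-\eps/2)d$.

Note that $\mu_i\le k_i/w+1$. We apply Lemma \ref{lem:scale} to $\nu=k+\kappa$ three times. The value $c=1/w$ gives (ii). The value $c=1+n/w\le1+\eps/4$ gives (iii). The value $c=(L+n)/\kappa$ gives $\reg(L)+1\le(L+n+1)d/\kappa\le\eps d/(4L)$, hence (iv).
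\end{proof}

\section{Local weights and their layers}\label{sec:local}

In this section a polynomial $\theta\in\kk[\zz]$ is viewed as the functional $\theta\ev_0$, and $\mm=(x_1,\dots,x_n)$. By translation, the results apply at any point.

\subsection{Layers and defect}

\begin{definition}
For $u,v\ge0$, let $\varrho_{u,v}(\theta)$ be the rank of the pairing $(p,q)\mapsto\theta(pq)$ on $\mm^u\times\mm^v$. Its left kernel is the ideal
\[
K_{u,v}(\theta):=\{p\in\mm^u\mid\theta(p\,\mm^v)=0\}.
\]
For $t\ge0$, put $u=\lfloor t/2\rfloor$. Let $U_t(\theta)\subseteq R_u$ be the space of degree-$u$ parts of the elements of $K_{u,t-u}(\theta)$, and let $c_t(\theta)$ be its codimension in $R_u$. The \emph{defect} of $\theta$ in order $k$ is
\[
\Delta_k(\theta):=\sum_{t\le k}\dim U_t(\theta)=N(k)-\sum_{t\le k}c_t(\theta).
\]
\end{definition}

\begin{lemma}\label{lem:layers}
Let $\theta\in\kk[\zz]$.
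\begin{enumerate}
\item We have $\rank\theta=\sum_tc_t$. Moreover $c_t=0$ for $t>\deg\theta$, and $c_0=1$ if $\theta\ne0$.
\item If exactly $\tau$ of the spaces $U_0,\dots,U_k$ are non-zero, then
\[
(\tau/2)^n/n!\le\Delta_k(\theta)\le\tau\dim U_k .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $K_{u,v}\cap\mm^{u+1}=K_{u+1,v}$, we have
\[
c_{2u}=\varrho_{u,u}-\varrho_{u+1,u},\qquad c_{2u+1}=\varrho_{u,u+1}-\varrho_{u+1,u+1}.
\]
As $\varrho_{u,v}=\varrho_{v,u}$, and $\varrho_{u,v}=0$ for $u+v>\deg\theta$, the sum telescopes to $\varrho_{0,0}=\rank\theta$. If $\theta\ne0$, then $K_{0,0}=\Ann\theta\subseteq\mm$, so $c_0=1$.

(ii) The definitions give $U_{2u}\subseteq U_{2u+1}$ and $R_1U_{2u+1}\subseteq U_{2u+2}$. So $\dim U_t$ is non-decreasing, which proves the upper bound. If $U_t\ne0$, the same inclusions give $\dim U_{t+j}\ge\dim R_{\lfloor j/2\rfloor}$. Hence, for $\tau\ge1$, we get $\Delta_k\ge N(\tau-1)\ge h(\lfloor\frac{\tau-1}2\rfloor)\ge(\tau/2)^n/n!$.
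\end{proof}

We say that $\theta$ of degree $k$, with leading form $\theta^{[k]}$, is \emph{compressed} if $p\mapsto p\star\theta^{[k]}$ is injective on $R_{\lfloor k/2\rfloor}$. A general element of $\kk[\zz]_{\le k}$ is compressed, since the Catalecticants of a general form have maximal rank \cite{IK}. The next lemma shows that a defect can be created in such a weight only by a perturbation of large rank.

\begin{lemma}\label{lem:perturb}
Let $\theta$ be compressed of degree $k$, let $\theta'\in\kk[\zz]$, and let $\mu=\lceil(k+1)/w\rceil$. Then
\[
(k+1)\dim U_k(\theta')\le n!\,w^n\dim R/\big(\Ann(\theta-\theta')+\mm^\mu\big).
\]
In particular, $\Delta_k(\theta)=0$ and $\rank\theta=N(k)$.
\end{lemma}
\begin{proof}
Let $\mathfrak a$ be the ideal of lowest-degree forms of $\Ann(\theta-\theta')$, and let $F(j)=\dim R_j/\mathfrak a_j$. Put $u=\lfloor k/2\rfloor$ and $v=k-u$.

Take $p\in K_{u,v}(\theta')$ and $g\in\Ann(\theta-\theta')\cap\mm^v$. Then $\theta(pg)=\theta'(pg)=0$. On the other hand $\theta(pg)=\theta^{[k]}(p_ug_v)$, where $p_u$ and $g_v$ are the parts of degrees $u$ and $v$. Thus $U_k(\theta')\star\theta^{[k]}$ is orthogonal to $\mathfrak a_v$. As $\theta$ is compressed, we obtain $F(v)\ge\dim U_k(\theta')$.

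The ratio $F(j)/\dim R_j$ is non-increasing. Indeed, we may replace $\mathfrak a$ by a monomial initial ideal. Counting the pairs $(\xx^\alpha,x_l\xx^\alpha)$ of standard monomials with multiplicity $\alpha_l+1$ then gives $(j+1)F(j+1)\le(j+n)F(j)$. Since $\mu-1\le v$ and $\dim R_v\le(k+1)^{n-1}$, it follows that
\[
\dim R/\big(\Ann(\theta-\theta')+\mm^\mu\big)=\sum_{j<\mu}F(j)\ge\frac{h(\mu-1)}{\dim R_v}F(v)\ge\frac{k+1}{n!\,w^n}\dim U_k(\theta').
\]
For $\theta'=\theta$ we get $U_k(\theta)=0$, and the last assertion follows from Lemma \ref{lem:layers}.
\end{proof}

\subsection{The tangent module}

\begin{lemma}\label{lem:square}
Let $u=\lfloor t/2\rfloor$, and let $U\subseteq R_u$ have codimension $c$. Then $R_{t-2u}U^2$ has codimension at most $2^{n-1}c$ in $R_t$.
\end{lemma}
\begin{proof}
After a general linear change of coordinates, the set $\mathrm{in}(U)$ of leading monomials is strongly stable \cite[Theorems 15.20 and 15.23]{Eis}. That is, it is closed under replacing a variable by one of smaller index.

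Write a monomial of degree $t$ as $\xx^{2\alpha}x_{i_1}\cdots x_{i_j}$ with $i_1<\dots<i_j$, and put $v=\lfloor j/2\rfloor$. It is a multiple of the product of the two monomials
\[
\xx^\alpha x_{i_1}\cdots x_{i_v}\qquad\text{and}\qquad\xx^\alpha x_{i_{v+1}}\cdots x_{i_{2v}}
\]
of degree $u$. If the second lies in $\mathrm{in}(U)$, so does the first, and the given monomial is a leading monomial of $R_{t-2u}U^2$. For each set $\{i_1,\dots,i_j\}$, this fails for at most $c$ values of $\alpha$. There are $2^{n-1}$ such sets with $j\equiv t\pmod2$.
\end{proof}

\begin{definition}
Let $J(\theta):=\sum_{u,v}K_{u,v}(\theta)K_{v,u}(\theta)$. The \emph{tangent module} of $\theta$ is $E(\theta):=J(\theta)^\perp$. We also set $E^+(\theta):=E(\theta)+\langle z_1\theta,\dots,z_n\theta\rangle$.
\end{definition}

The extra generators $z_l\theta$ account for moving the support, since $\partial_{\xi_l}(\theta\ev_\xi)=z_l\theta\,\ev_\xi$.

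\begin{proposition}\label{prop:tangent}
Let $\theta\in\kk[\zz]$.
\begin{enumerate}
\item $E(\theta)$ and $E^+(\theta)$ are finite-dimensional $R$-submodules of $\kk[\zz]$ that contain $\theta$.
\item Let $y\mapsto\theta_y$ be a morphism from a reduced variety to $\kk[\zz]_{\le r}$ along which all the $\varrho_{u,v}$ are constant. Its derivative along any tangent vector at $y$ lies in $E(\theta_y)$.
\item The space $E_{\le t}:=E(\theta)\cap\kk[\zz]_{\le t}$ satisfies $\dim E_{\le t}/E_{\le t-1}\le2^{n-1}c_t(\theta)$.
\item If $n\ge3$, then $\dim E^+(\theta)\le2^{n-1}\rank\theta$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) For $t>\deg\theta$ we have $K_{t,0}K_{0,t}=\mm^t$. So $E(\theta)$ is a finite-dimensional submodule of $\kk[\zz]$, and it contains $\theta$ by the definition of $K_{u,v}$.

Next, $x_j\star(z_l\theta)$ is the sum of a scalar multiple of $\theta$ and of the functional $g\mapsto\theta(x_j\partial_lg)$. For $p\in K_{u,v}$ and $q\in K_{v,u}$ we have
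\[
\theta\big(x_j\partial_l(pq)\big)=\theta(p\cdot x_j\partial_lq)+\theta(q\cdot x_j\partial_lp)=0,
\]
because $x_j\partial_l$ preserves the powers of $\mm$. Hence $x_j\star(z_l\theta)\in E(\theta)$.

(ii) Apply Lemma \ref{lem:kernel} to the pairings on $\mm^u/\mm^{u+r+1}\times\mm^v/\mm^{v+r+1}$.

(iii) Let $u=\lfloor t/2\rfloor$. The ideal $J(\theta)$ contains $K_{u,u}^2$. It also contains $\mm K_{u,u+1}^2$, since $\mm K_{u,u+1}\subseteq K_{u+1,u}$. So the degree-$t$ part of an element of $E_{\le t}$ is orthogonal to $R_{t-2u}U_t^2$, and Lemma \ref{lem:square} applies.

(iv) We may assume $\theta\ne0$. Then $c_0=1$ and $\dim E_{\le0}\le1$. By (iii) and Lemma \ref{lem:layers}(i), we get $\dim E^+(\theta)\le n+1+2^{n-1}(\rank\theta-1)$. Finally, $n+1\le2^{n-1}$ for $n\ge3$.
\end{proof}

\section{Modules that agree with fat points in low degree}\label{sec:modules}

This section exploits the margin $\eps d$ in \eqref{eq:H}. Throughout, we assume the hypotheses of Lemma \ref{lem:H}.

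\subsection{The cost of replacing fat points}
Suppose that a module reproduces $T$ up to degree $d$. We show that whatever it omits from $T$ must be compensated by a fixed factor more.

\begin{theorem}\label{thm:cost}
Let $T'\subset R^*$ be a finite-dimensional submodule such that every element of $T$ agrees on $R_{\le d}$ with an element of $T'$. Put
\[
\lambda^-:=\dim T/(T\cap T'),\qquad\lambda^+:=\dim T'/(T\cap T'),\qquad C:=w(w+1)^n .
\]
Then $\lambda^-\le\frac C{C+1}\,\lambda^+$.
\end{theorem}
\begin{proof}
Choose a linear map $\sigma:T\to T'$ such that $\sigma\psi=\psi$ on $R_{\le d}$. Let $W\subseteq T'$ be the subspace of functionals that vanish on $R_{\le d-e}$. Restriction to $R_{\le d-e}$ is injective on $T$, by Lemma \ref{lem:H}(i) and \eqref{eq:inj}, and the image of $T$ lies in that of $T'$. Hence
\[
\dim W\le\dim T'-\dim T=\lambda^+-\lambda^- .
\]
Moreover, $\sigma$ is $R$-linear in low degree modulo $W$:
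\begin{equation}\label{eq:almost}
g\star\sigma\psi-\sigma(g\star\psi)\in W\qquad\text{for all }g\in R_{\le e},\ \psi\in T.
\end{equation}

By Lemma \ref{lem:H}(ii), there are $g_1,\dots,g_n\in R_{\le e}$ with
\[
g_l\equiv(x_l-\xi_{i,l})^{\mu_i}\pmod{\mm_i^{\mu_i+1}}\qquad\text{for all }i,l.
\]
The ideal $\pp(\mu+1)$ is generated in degrees at most $e$. After adding to $g_1$ a general element of $\pp(\mu+1)\cap R_{\le e}$, we may assume that $g_1$ vanishes at no point of the support of $T'$ other than the $\xi_i$.

Let $G=g_{l_1}\cdots g_{l_w}$ be a product of $w$ of these polynomials. As $w\mu_i\ge k_i+1$, we have $G\star T=0$. Applying \eqref{eq:almost} once for each factor gives
\[
G\star\sigma(T)\subseteq W+g_{l_1}\star W+\dots+(g_{l_1}\cdots g_{l_{w-1}})\star W .
\]
So the map $\psi\mapsto G\star\sigma\psi$ has rank at most $w\dim W$. There are at most $(w+1)^n$ products $G$. The common kernel $T_0\subseteq T$ of these maps therefore has codimension at most $C\dim W$.

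Let $\psi\in T_0$. Each component of $\sigma\psi$ is annihilated by all the $G$. Taking $G=g_1^w$, we see that $\sigma\psi$ is supported on the $\xi_i$. In coordinates centered at $\xi_i$, every monomial of degree $(w+n)\mu_i$ is divisible by a product of $w$ of the monomials $x_l^{\mu_i}$. By Nakayama's lemma, the ideal generated by the $G$ contains $\mm_i^{(w+n)\mu_i}$ locally at $\xi_i$.

Thus $\sigma\psi-\psi$ lies in $\pp((w+n)\mu)^\perp$ and vanishes on $R_{\le d}$. It is zero by Lemma \ref{lem:H}(iii) and \eqref{eq:inj}. This proves $T_0\subseteq T\cap T'$, whence $\lambda^-\le C(\lambda^+-\lambda^-)$.
\end{proof}

\subsection{Functionals with vanishing moments}

\begin{proposition}\label{prop:vanishing}
Let $\chi\in R^*$ have finite rank and vanish on $R_{\le d}$. Let $\chi_i$ be its component at $\xi_i$, and let $V:=R_{\le e}\star\chi$. Then:
\begin{enumerate}
\item $V\cap T=0$;
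\item $\sum_i\dim R/(\Ann\chi_i+\mm_i^{\nu_i})\le\dim V$ whenever $\reg(\nu)\le e$;
\item at most $\frac2L\dim V$ of the $\chi_i$ are non-zero.
\end{enumerate}
\end{proposition}
\begin{proof}
The elements of $V$ vanish on $R_{\le d-e}$, which gives (i). For (ii), the space $V\simeq R_{\le e}/(R_{\le e}\cap\Ann\chi)$ maps onto
\[
R/(\Ann\chi+\pp(\nu))=\bigoplus_iR/(\Ann\chi_i+\mm_i^{\nu_i}).
\]

We prove (iii). If $\mm_i^L\star\chi_i\ne0$, then $\dim R/(\Ann\chi_i+\mm_i^L)\ge L$. By (ii), there are at most $\frac1L\dim V$ such indices. Let $S$ be the set of the remaining indices with $\chi_i\ne0$, and put $b=\reg(L)+1$, so that $Lb\le e$.

Choose $g\in\bigcap_{i\in S}\mm_i^L$ of degree at most $b$ that vanishes at no other point of the support of $\chi$. Put $V_j=R_{\le jb}\star\chi\subseteq V$ for $0\le j\le L$. An element of $V$ annihilated by $g$ is supported on the points indexed by $S$. It therefore lies in $\pp(L)^\perp$, and it is zero by \eqref{eq:inj}. So $g$ maps $V_j$ injectively into $V_{j+1}$.

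The image has zero components along $S$, whereas $V_{j+1}$ projects onto $\bigoplus_{i\in S}R\star\chi_i$. Hence $\dim V_{j+1}\ge\dim V_j+|S|$, and $\dim V\ge L|S|$.
\end{proof}

\section{Apolar schemes, ranks and minimal decompositions}\label{sec:unique}

In this section $n\ge3$, and $r:=\sum_iN(k_i)$. By Lemma \ref{lem:perturb}, a general $\varphi\in T$ has rank $r$. We fix, in the following order, constants that depend only on $n$ and $\eps$:
\begin{itemize}
\item $\delta:=1/(4(C+1))$, with $C$ as in Theorem \ref{thm:cost};
\item $\eta:=\delta/(2^{n-1}n!\,w^n)$;
\item $k_0$ such that $\beta(j)\le\delta\,(\eta j/2)^n/n!$ for all $j\ge k_0$, which exists by \eqref{eq:N};
\item $L:=\lceil2^nN(k_0)/\delta\rceil$, and any integer $\kappa\ge wL(L+n+1)$.
\end{itemize}

\subsection{Uniqueness of the moment extension}

\begin{proposition}\label{prop:extension}
Assume \eqref{eq:H}, and let $\varphi\in T$ be general. If $\varphi'\in R^*$ has rank at most $r$ and agrees with $\varphi$ on $R_{\le d}$, then $\varphi'=\varphi$.
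\end{proposition}
\begin{proof}
Suppose that the $\varphi\in T$ which admit such a $\varphi'\ne\varphi$ are Zariski dense.

\smallskip
\emph{Step 1: a module that reproduces $T$.}
Every functional of rank at most $r$ can be written as
\[
\varphi'=\sum_{i=1}^s\theta_i'\,\ev_{\xi_i}+\sum_{j=1}^{s'}\theta_j''\,\ev_{\zeta_j}.
\]
Here $s'\le r$, the $\zeta_j$ are distinct and different from the $\xi_i$, and all the weights have degree less than $r$. Some $\theta_i'$ may be zero.

Fixing $s'$ and the ranks $\varrho_{u,v}$ of all these weights divides the data $(\varphi,\theta_i',\theta_j'',\zeta_j)$ of the counterexamples into finitely many locally closed sets. Some irreducible component $Y$ of one of them dominates $T$. By generic smoothness, we may choose a point of $Y$ at which the differential of $Y\to T$ is onto and all the weights $\theta_i$ of $\varphi$ are compressed. At this point, set
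\[
T':=\bigoplus_iE(\theta_i')\,\ev_{\xi_i}\ \oplus\ \bigoplus_jE^+(\theta_j'')\,\ev_{\zeta_j}.
\]

By Proposition \ref{prop:tangent}(i) and (ii), $T'$ is a submodule that contains $\varphi'$ and its derivative along every tangent vector of $Y$. The identity $\varphi=\varphi'$ on $R_{\le d}$ holds throughout $Y$. Differentiating it shows that every element of $T$ agrees on $R_{\le d}$ with an element of $T'$. Theorem \ref{thm:cost} gives
\begin{equation}\label{eq:cost}
\lambda^-\le(1-4\delta)\,\lambda^+ .
\end{equation}

\smallskip
\emph{Step 2: bounds in terms of the defect.}
Put $\Delta_i=\Delta_{k_i}(\theta_i')$ and $\Delta=\sum_i\Delta_i$. By Lemma \ref{lem:layers}(i), we have $\rank\theta_i'=N(k_i)-\Delta_i+\sum_{t>k_i}c_t(\theta_i')$. So the condition $\rank\varphi'\le r$ reads
\[
\sum_i\sum_{t>k_i}c_t(\theta_i')+\sum_j\rank\theta_j''\le\Delta .
\]
The component of $T\cap T'$ at $\xi_i$ is $E(\theta_i')\cap\kk[\zz]_{\le k_i}$. Proposition \ref{prop:tangent}(iii) and (iv) therefore yield
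\begin{equation}\label{eq:plus}
\lambda^+\le2^{n-1}\Delta .
\end{equation}
Likewise $\lambda^-=\sum_i\lambda_i^-$, where the local contributions $\lambda_i^-\ge0$ satisfy
\begin{equation}\label{eq:minus}
\lambda_i^-\ge h(k_i)-2^{n-1}\sum_{t\le k_i}c_t(\theta_i')=2^{n-1}\Delta_i-\beta(k_i).
\end{equation}

Let $\chi=\varphi-\varphi'\ne0$ and $V=R_{\le e}\star\chi\subseteq T+T'$. By Proposition \ref{prop:vanishing}(i), $V$ injects into $(T+T')/T$. Hence
\begin{equation}\label{eq:V}
0<\dim V\le\lambda^+\le2^{n-1}\Delta .
\end{equation}

\smallskip
\emph{Step 3: the defect is concentrated where \eqref{eq:minus} is nearly sharp.}
Let $\tau_i$ be the number of $t\le k_i$ with $U_t(\theta_i')\ne0$. We sort the indices into three classes:
\[
I_1=\{i\mid k_i<k_0\},\quad I_2=\{i\notin I_1\mid\tau_i\le\eta k_i\},\quad I_3=\{i\notin I_1\mid\tau_i>\eta k_i\}.
\]

For $i\in I_1$ we have $\Delta_i\le N(k_0)$. If $\chi_i=0$, then $\theta_i'=\theta_i$ and $\Delta_i=0$. Proposition \ref{prop:vanishing}(iii) and \eqref{eq:V} give
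\[
\sum_{i\in I_1}\Delta_i\le\frac{2N(k_0)}L\dim V\le\delta\Delta .
\]

For $I_2$ we use Lemma \ref{lem:layers}(ii), then Lemma \ref{lem:perturb} together with Proposition \ref{prop:vanishing}(ii) for $\nu=\mu$, and finally \eqref{eq:V}:
\[
\sum_{i\in I_2}\Delta_i\le\eta\sum_ik_i\dim U_{k_i}(\theta_i')\le\eta\,n!\,w^n\dim V\le\delta\Delta .
\]

It follows that $\sum_{i\in I_3}\Delta_i\ge(1-2\delta)\Delta$. For $i\in I_3$, Lemma \ref{lem:layers}(ii) gives $\Delta_i\ge(\eta k_i/2)^n/n!$, so that $\beta(k_i)\le\delta\Delta_i$. Summing \eqref{eq:minus} over $I_3$, we find
\[
\lambda^-\ge(2^{n-1}-\delta)(1-2\delta)\Delta\ge(1-3\delta)\,2^{n-1}\Delta .
\]
But \eqref{eq:cost} and \eqref{eq:plus} give $\lambda^-\le(1-4\delta)\,2^{n-1}\Delta$. Since $\Delta>0$ by \eqref{eq:V}, this is a contradiction.
\end{proof}

\subsection{GAD-rank and cactus rank}

\begin{theorem}\label{thm:unique}
Let $n\ge3$, and assume \eqref{eq:H} with $\kappa$ as above. For general weights, the form \eqref{eq:gad} satisfies
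\[
\gadrank(f)=\cactusrank(f)=\sum_iN(k_i).
\]
Up to reordering and rescaling, \eqref{eq:gad} is its unique minimal GAD. The associated scheme is its unique minimal apolar scheme.
\end{theorem}
\begin{proof}
Choose $nr+1$ hyperplanes of $\PP^n$ that avoid the $[\ell_i]$ and are such that no $n+1$ of them meet. Any set of at most $r$ points misses one of them. We take the weights so general that, in each of the corresponding affine charts, $\varphi$ has rank $r$ and satisfies Proposition \ref{prop:extension}.

Let $Z$ be apolar to $f$, of length at most $r$, and let $I$ be its ideal in one of these charts that contains it. Then $\check f$ extends to some $\varphi'\in I^\perp$, and $\rank\varphi'\le r$. Hence $\varphi'=\varphi$ and $I\subseteq\Ann\varphi$. As $\Ann\varphi$ has colength $r$, the two ideals are equal.

In the same way, the functional of any GAD of $f$ of size at most $r$ equals $\varphi$ in one of the charts. That GAD is therefore \eqref{eq:gad}.
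\end{proof}

\begin{corollary}\label{cor:general}
Let $n\ge3$ and $0<\eps<1$. There is an integer $k_*$ such that, for every $k^*\ge k_*$ and all $d$ large enough in terms of $n$, $\eps$ and $k^*$, the following holds. If
\[
k_*\le k_i\le k^*\qquad\text{and}\qquad\sum_iN(k_i)\le(1-\eps)N(d),
\]
then the conclusions of Theorem \ref{thm:unique} hold for general supports and general weights.
\end{corollary}
\begin{proof}
Choose $\eps'>0$ with $(1+\eps')(1-\eps)<(1-\eps')^n$, and let $\kappa$ correspond to $\eps'$. By \eqref{eq:N}, there is $k_*$ such that $h(j+\kappa-1)\le(1+\eps')2^{n-1}N(j)$ for $j\ge k_*$. For large $d$, the fat points of multiplicities $k_i+\kappa$ then have total length
\[
\sum_ih(k_i+\kappa-1)\le(1+\eps')(1-\eps)\,2^{n-1}N(d)\le h\big(\lfloor(1-\eps')d\rfloor\big).
\]
By the asymptotic theorem of Alexander and Hirschowitz \cite[Theorem 1.1]{AH}, in every degree that is large in terms of $n$ and $k^*+\kappa$, restriction to a general union of fat points of multiplicities at most $k^*+\kappa$ has maximal rank. So \eqref{eq:H} holds with $\eps'$.
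\end{proof}

\begin{example}
Fix $n\ge3$ and a large order $k$, and take $s=\lfloor0.95\,N(d)/N(k)\rfloor$ general terms of order $k$. For large $d$, their sum has GAD-rank and cactus rank exactly $sN(k)$, with a unique minimal scheme. This is asymptotically $1.9$ times the size of the middle Catalecticant.
\end{example}

\begin{remark}
The theorem is sharp in the following senses.
\begin{enumerate}
\item If $\reg(k+1)>d$, some non-zero $\psi\in T$ vanishes on $R_{\le d}$. For general $\varphi\in T$, the functionals $\varphi+c\psi$ give infinitely many GADs of $f$ of size $r$. So uniqueness fails beyond regularity $d$ for every configuration of supports.
\item In Corollary \ref{cor:general}, no GAD of size greater than $N(d)$ is minimal, by \eqref{eq:BR}.
\item Some thickening is necessary. A set of $s$ collinear simple points has regularity $s-1$, but a binary form has cactus rank at most $d/2+1$.
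\end{enumerate}
\end{remark}

\section{Decomposition algorithm}\label{sec:algo}

In this section $n\ge1$ is arbitrary. As in Section \ref{sec:duality}, we fix coordinates in which every $\ell_i$ involves $x_0$.

\subsection{Differential Hankel operators}
Put $m:=4nw$. Let $\cD$ be the space of operators $\sum_{|\alpha|\le m}a_\alpha\partial^\alpha$ with $a_\alpha\in R$, and let $\cD_b$ be the subspace in which $\deg a_\alpha\le b$. Equivalently, $\cD_b$ consists of the operators $\sum_{|\alpha|\le m}\partial^\alpha\circ u_\alpha$ with $u_\alpha\in R_{\le b}$. For $\varphi\in T$, set
\[
M_b:=\varphi\circ\cD_b\ \subseteq\ M:=\varphi\circ\cD\ \subseteq\ \pp(k+m+1)^\perp .
\]
Since $u\star(\varphi\circ D)=\varphi\circ(D\circ u)$, the space $M$ is a submodule of $R^*$.

\begin{definition}
The \emph{differential Hankel matrix} of $f\in\cS_d$ is
\[
H:=\big(\check f(\xx^\beta\,\partial^\alpha\xx^\gamma)\big)_{(\alpha,\beta),\,\gamma},\qquad|\alpha|\le m,\quad|\beta|\le e,\quad|\gamma|\le d-e .
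\]
\end{definition}

The rows of $H$ span the restriction of $M_e$ to $R_{\le d-e}$. The rows with $\alpha=0$ form a very unbalanced Catalecticant. The remaining rows are numerous enough to capture the whole module $M$.

\begin{theorem}\label{thm:flat}
Assume \eqref{eq:H}, with $\kappa$ large enough in terms of $n$ and $\eps$. Then $M_e=M$ for general $\varphi\in T$.
\end{theorem}
\begin{proof}
We take $\kappa$ so large that Lemma \ref{lem:H} applies with $L=5m$, and we take $\varphi$ such that $\dim M_b$ is maximal for every $b\le e$. For $k_i\ge4m$, put
\[
\nu_i:=k_i+1-m-\mu_i\ge0,\qquad P_i:=\kk[\zz]_{\le\nu_i}\ev_{\xi_i}.
\]
For $k_i<4m$, put $P_i:=0$. In both cases,
\begin{equation}\label{eq:drop}
\varphi_i\circ\partial^\alpha\circ u\in P_i\qquad\text{for }|\alpha|\le m\text{ and }u\in\mm_i^{\mu_i+5m},
\end{equation}
since the weight of this functional has degree at most $k_i-4m-\mu_i$. Let $S_b$ be the set of indices $i$ such that $P_i\not\subseteq M_b$. These sets decrease as $b$ grows, and we will show that $S_e$ is empty.

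\smallskip
\emph{Step 1: if $m\le b\le e$ and $i\in S_b$, then every $D\in\cD_{b-m}$ with $\varphi\circ D=0$ lies in $\mm_i^{\mu_i}\cD$.}

Since $P_i\not\subseteq M_b$, there is $g\in R$ that is orthogonal to $M_b$ and has order of vanishing at most $\nu_i$ at $\xi_i$. Apply Lemma \ref{lem:kernel} to the pairing $(D',g')\mapsto\varphi(D'g')$ on $\cD_b\times R/\pp(k+m+1)$, with $\varphi$ varying in $T$. For $u\in R_{\le m}$, the operator $D\circ u$ is in the left kernel, and $g$ is in the right kernel. So $D(ug)$ is orthogonal to $T$, and in particular it lies in $\mm_i^{k_i+1}$.

Thus the operator $D\circ g$, of order at most $m$, maps $R_{\le m}$ into $\mm_i^{k_i+1}$. Applying it to monomials of increasing degree shows that all its coefficients lie in this ideal.

Center the coordinates at $\xi_i$, and grade the Weyl algebra by $\deg x_l=1$ and $\deg\partial_l=-1$. All terms of $D\circ g$ have degree at least $k_i+1-m$. The Weyl algebra is a domain, so all terms of $D$ have degree at least $k_i+1-m-\nu_i=\mu_i$. This proves the claim.

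\smallskip
\emph{Step 2: if $\eps d/4+m+1\le b\le e$ and $S=S_{b-m-1}$, then}
\begin{equation}\label{eq:half}
\sum_{i\in S_b}k_i^n\le\frac12\sum_{i\in S}k_i^n .
\end{equation}

Let $\cJ=\bigoplus_{i\in S_b}\cD/\mm_i^{\mu_i}\cD$. It is an $R$-module under composition on the right, and its $i$-th summand is annihilated by $\mm_i^{\mu_i+m}$. By Step 1, there is a well-defined linear map
\[
\Psi:M_{b-m}\to\cJ,\qquad\varphi\circ D\mapsto[D].
\]
Consider the submodule $P=\bigoplus_{i\notin S}P_i$, which is contained in $M_{b-m-1}$. If $\psi=\varphi\circ D\in P$ with $D\in\cD_{b-m-1}$, then $\Psi(x_l\star\psi)=[D\circ x_l]$. So $\Psi|_P$ is $R$-linear. As $P$ and $\cJ$ have disjoint supports, $\Psi(P)=0$.

Now let $\cD'\subseteq\cD_{b-m}$ be the space of operators $\sum\partial^\alpha\circ u_\alpha$ such that $u_\alpha\in\mm_i^{\mu_i+5m}$ for all $i\notin S$. By Lemma \ref{lem:H}(ii), the map $\cD'\to\cJ$ is onto. Suppose that $D\in\cD'$ satisfies $\varphi_i\circ D=0$ for all $i\in S$. Then $\varphi\circ D\in P$ by \eqref{eq:drop}, so $[D]=\Psi(\varphi\circ D)=0$. The surjection therefore factors through $D\mapsto(\varphi_i\circ D)_{i\in S}$, and
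\[
\binom{m+n}n\sum_{i\in S_b}h(\mu_i-1)=\dim\cJ\le\sum_{i\in S}h(k_i+m).
\]
We have $\binom{m+n}n\ge(4w)^n$ and $n!\,h(\mu_i-1)\ge(k_i/w)^n$. For $i\in S$ we have $k_i\ge4m$, so $n!\,h(k_i+m)\le(2k_i)^n$. This proves \eqref{eq:half}.

\smallskip
\emph{Step 3: conclusion.}
We have $\sum_ik_i^n\le n!\dim T\le(d+n)^n$. Starting from $b=\lceil\eps d/4\rceil$ and increasing $b$ by $m+1$ each time, we can apply \eqref{eq:half} at least $\lfloor(\eps d/4-2)/(m+1)\rfloor$ times. If $\kappa$ is large, this exceeds $n\log_2(d+n)$ for all $d\ge\kappa$. Hence $S_e=\emptyset$, that is, $\bigoplus_iP_i\subseteq M_e$.

Finally, $M$ is spanned by the functionals $\varphi\circ\partial^\alpha\circ u$ with $|\alpha|\le m$ and $u\in R$. By Lemma \ref{lem:H}(ii), we can write $u=u'+u''$ with $u'\in R_{\le e}$ and $u''\in\pp(\mu+5m)$. The first part contributes an element of $M_e$ by definition, and so does the second by \eqref{eq:drop}.
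\end{proof}

\subsection{The algorithm}
For a set $B'$ of row indices and a set $B$ of monomials, we denote by $H^{B',B}$ the corresponding submatrix of $H$.

\begin{algorithm}[H]
\caption{\texttt{gad\_differential}\label{algo}}
\begin{algorithmic}[1]
\State \textbf{Input}: $f\in\cS_d$ and $0<\eps<1$.
\State Build the differential Hankel matrix $H$ of $f$.
\State Select monomials $B$ of degree less than $d-e$ that index a basis of the column space of $H$, and rows $B'$ such that $H^{B',B}$ is invertible.
\State Compute $X_l=(H^{B',B})^{-1}H^{B',x_lB}$ for $l=1,\dots,n$.
\State For a general linear combination $X$ of the $X_l$, compute the generalized eigenspaces and the size $j_i$ of the largest Jordan block on each of them.
\State Let $\xi_{i,l}$ be the eigenvalue of $X_l$ on the $i$-th generalized eigenspace. Set $\ell_i=x_0+(\xi_i,\xx)$ and $k_i=j_i-m-1$.
\State Solve the linear system $f=\sum_i\omega_i\ell_i^{d-k_i}$ for the $\omega_i\in\cS_{k_i}$.
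\State \textbf{Output}: the $\ell_i$ and the $\omega_i$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:algo}
Let $n\ge1$, and assume \eqref{eq:H} with $\kappa$ large enough in terms of $n$ and $\eps$. For general weights, Algorithm \ref{algo} returns the GAD \eqref{eq:gad}. It requires the eigenvalues of one matrix, and a number of field operations that is polynomial in $d$ for fixed $n$ and $\eps$.
\end{theorem}
\begin{proof}
Let $\qq\subset R$ be the ideal orthogonal to $M$. By Theorem \ref{thm:flat}, we have $\ker H=\qq\cap R_{\le d-e}$. We have $\pp(k+m+1)\subseteq\qq$ and $\kappa\ge m+1$, so $R_{\le d-e-1}$ maps onto $R/\qq$ by Lemma \ref{lem:H}(i). Thus $B$ exists and is a basis of $R/\qq$. The relations that express $x_lB$ in this basis have degree at most $d-e$, so they lie in $\ker H$. Hence $X_l$ is the matrix of multiplication by $x_l$ on $R/\qq$.

The component of $M$ at $\xi_i$ is $\varphi_i\circ\cD$. Its weights have degree at most $k_i+m$, and $z_1^m\theta_i$ attains this bound. So $R/\qq$ is supported exactly on the $\xi_i$, and the least power of $\mm_i$ that vanishes in its $i$-th local factor is $k_i+m+1$.

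A general linear form separates the $\xi_i$. After subtracting its value at $\xi_i$, it has nilpotency index $k_i+m+1$ on the $i$-th factor, because powers of linear forms span each $R_j$. Lines 5 and 6 therefore find the supports and the orders. The system in line 7 has exactly one solution, by \eqref{eq:inj}. All the matrices involved have at most $\binom{m+n}nh(d)$ rows and columns.
\end{proof}

Taking $\kappa$ large enough for both Theorem \ref{thm:unique} and Theorem \ref{thm:algo} proves the theorem stated in the introduction. With this choice of $\kappa$, the proof of Corollary \ref{cor:general} shows that the algorithm, run with $\eps'$, also recovers the decompositions considered there.

\begin{example}
For $n=1$, the problem is the confluent Prony problem, and \eqref{eq:H} reads $\sum_i(k_i+\kappa)\le(1-\eps)d+1$. The Hankel method uses $2\sum_i(k_i+1)$ moments. For large orders and general weights, Algorithm \ref{algo} needs only $(1+o(1))\sum_i(k_i+1)$ moments, which is asymptotically the number of unknowns. In this dimension the recovered GAD need not be minimal.
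\end{example}

\section*{Conclusions and Limitations}

For GADs with large orders and general weights in at least four variables, the size of the Catalecticant limits neither minimality, nor uniqueness, nor efficient recovery. All three hold, up to an arbitrarily small margin, for as long as the osculating spaces at the supports stay independent.

The results have the following limitations.
\begin{itemize}
\item The thickening by $\kappa$ is negligible only when the orders are large. Terms of small order are allowed, but for Waring decompositions the theorem does not improve on the Catalecticant.
\item The weights must be general, whereas the criterion of \cite{BMT} applies to arbitrary weights. One can check that the output of Algorithm \ref{algo} is a GAD of $f$, but we give no certificate of minimality for an individual form.
\item For fixed $n$, the constant $\kappa$ can be taken polynomial in $1/\eps$, but it is very large and we have not optimized it.
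\item The algorithm is analyzed in exact arithmetic. We have not tested it numerically or studied its conditioning.
\end{itemize}
The main remaining question is whether a general sum of $r$ powers of linear forms has cactus rank $r$, and can be decomposed in polynomial time, for all $r\le(1-\eps)N(d)$ when $n\ge4$ is fixed and $d$ is large.

\end{document}
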